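\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathsf T}
\newcommand{\lv}{\mathsf l}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Nonlinear stability under non-radial perturbations for a multi-species free boundary problem modeling tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free boundary problem for a tumor made of proliferating and quiescent cells, and its extension with dead cells, without assuming spherical symmetry. For the first model, nonlinear stability of the stationary solution was known only under radial perturbations. We prove that for large surface tension all small perturbations converge exponentially to a translate of it, while for small surface tension it is nonlinearly unstable. For all but finitely many values of the surface tension, stability is decided by the zeros of a sequence of characteristic functions. The nutrient may be quasi-stationary or may diffuse on a short time scale. For the model with dead cells we prove that there is a unique radial stationary solution, and that the same conclusions hold except in one borderline case.
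\end{abstract}

\section{Introduction}

A tumor kept in a fixed environment eventually stops growing, although its cells continue to divide, move and die. Free boundary models of this dormant state go back to Greenspan \cite{Gr}, and the main question about each of them is whether the dormant state is stable. For tumors with one kind of cells this is well understood, also for non-spherical perturbations \cite{CE,FH}. When there are several kinds of cells, their densities obey hyperbolic equations. Friedman \cite{Fr} put forward the analysis of such models as a challenge, and the nonlinear stability results obtained so far concern radial solutions.

We consider the following problem in a moving domain $\Omega(t)\subset\mathbb R^3$, which derives from the work of Pettet et al.\ \cite{PPTM}; see \cite{ChF,CF2}:
\begin{align}
&\eps c_t=\Delta c-F(c),\label{m1}\\
&p_t+\nabla\cdot(p\vec v)=[K_B(c)-K_Q(c)-K_A(c)]p+K_P(c)q,\label{m2}\\
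&q_t+\nabla\cdot(q\vec v)=K_Q(c)p-[K_P(c)+K_D(c)]q,\label{m3}\\
&d_t+\nabla\cdot(d\vec v)=K_A(c)p+K_D(c)q-K_Rd,\label{m4}\\
&p+q+d=1,\qquad \vec v=-\nabla\varpi,\label{m5}\\
&c=1,\qquad \varpi=\gamma\kappa,\qquad V_n=\vec v\cdot\vec n\qquad\text{on }\partial\Omega(t).\label{m6}
\end{align}
Here $c$ is the nutrient concentration, and $p,q,d$ are the densities of proliferating, quiescent and dead cells. The cells move with velocity $\vec v$ under the pressure $\varpi$. The boundary has outer normal $\vec n$, normal velocity $V_n$ and mean curvature $\kappa$, equal to $1$ on the unit sphere. The constant $\gamma>0$ is the surface tension, and $\eps\ge0$ compares the time scales of diffusion and growth. The birth rate is $K_B$, the death rates are $K_A$ and $K_D$, and $K_P,K_Q$ are the rates of transfer between the two living states. Dead cells are removed at a constant rate $K_R>0$.

We call this the \emph{three-species model}. In the \emph{two-species model} dead cells are removed at once: \eqref{m4} is dropped and $d=0$. We assume that the rates are smooth and satisfy on $[0,1]$:
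\begin{itemize}
\item[$(A_1)$] $F(0)=0$ and $F'>0$.
\item[$(A_2)$] $K_B(0)=K_P(0)=0$, $K_B'>0$ and $K_P'>0$.
\item[$(A_3)$] $K_Q(1)=K_D(1)=K_A(1)=0$, $K_Q'<0$, $K_D'<0$ and $K_A'\le0$.
\item[$(A_4)$] $K_B'+K_D'>0$ and $K_A\le K_D$.
\end{itemize}
For $K_A=0$ these are the standing assumptions of \cite{C14,CZ}. We extend the rates smoothly to $\mathbb R$, keeping $F'$ between two positive constants.

For $\eps=0$, local well-posedness was proved in \cite{ChF}, and global existence of radial solutions in \cite{CF2}. The two-species model with $K_A=0$ has a unique radial stationary solution \cite{CF1,CCF}. Under radial perturbations it is linearly stable \cite{CCF}, and Cui proved nonlinear stability for $\eps=0$ in \cite{C08} and for small $\eps>0$ in \cite{C13}. In \cite{C14} he asked whether it is stable under non-radial perturbations. He proved \emph{linear} stability for $\eps=0$ and large $\gamma$, when $K_B=k_Bc$, $K_P=k_Pc$, $K_D=k_D(1-c)$, $K_Q=k_Q(1-c)$ and
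\[
k_B>k_D\ge2k_Q,\qquad k_B>k_P,\qquad k_Bk_Q\le k_Dk_P.
\]
He conjectured that only $k_B>k_D$ is needed, and left the nonlinear problem open. Cui and Zheng \cite{CZ} found the values of $\gamma$ at which the linearized problem has stationary solutions other than translations. For three species we know of no earlier result on existence or stability of a stationary solution.

The purpose of this paper is to settle the nonlinear problem for general rates and for both models. We begin with the stationary solution.

\begin{theorem}\label{T1}
Assume $(A_1)$--$(A_4)$. Each of the two models has exactly one radial stationary solution with nonnegative densities, up to translations. Its radius $R_*$, nutrient $c_*(r)$, densities and velocity $\vec v_*=v_*(r)x/r$ do not depend on $\eps$ or $\gamma$, and $v_*<0$ on $(0,R_*)$.
\end{theorem}

For three species we exclude one borderline case from the stability theory:
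\begin{itemize}
\item[$(A_5)$] The larger eigenvalue of the $2\times2$ matrix on the right of \eqref{m2}--\eqref{m3}, evaluated at $c_*(0)$, is not $-K_R$.
\end{itemize}
This holds automatically if $K_R\ge K_D(0)$. For two species $(A_5)$ is void.

To state the main result, rescale $x$ so that $R_*=1$. This replaces $(F,\eps,\gamma)$ by $(R_*^2F,R_*^2\eps,R_*^{-3}\gamma)$. Let $\B$ be the unit ball, $\Sp=\partial\B$, $r=|y|$ and $\omega=y/r$, and let $\|\cdot\|_\alpha$ be the norm of $C^\alpha$. Put $\ell=p+q$. The independent densities are $u=p$ for two species and $u=(p,\ell)^T$ for three. Fix a smooth function $\vartheta(r)$ equal to $0$ near $r=0$ and to $1$ near $r=1$. For a small function $\rho$ on $\Sp$ put $\Theta_\rho(y)=y+\vartheta(r)\rho(\omega)\omega$. Let $x_0(t)$ be the path of the cell that starts at the origin, and define $\rho,\varphi,\chi$ by
\begin{equation}\label{frame}
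\Omega(t)=x_0(t)+\Theta_{\rho(t)}(\B),\qquad
(u,c)\big(x_0(t)+\Theta_{\rho(t)}(y),t\big)=(u_*,c_*)(r)+(\varphi,\chi)(y,t).
\end{equation}
We measure the perturbation by
\[
\N(t)=\|\rho(t)\|_{4+\beta}+\|\varphi(t)\|_X+\|\chi(t)\|_Z,\qquad
\|\varphi\|_X=\|\varphi\|_\infty+\|r^{1-\beta}\nabla\varphi\|_\infty .
\]
Here $\beta\in(0,\frac12)$ is fixed in Section 2, $X$ consists of the continuous functions on $\overline\B$ that are locally Lipschitz off the origin and have finite norm, and $Z=\{\chi\in W^{5/3,6}(\B):\chi|_\Sp=0\}$. Thus $Z\subset C^1\subset X\subset C^\beta$. The weight is needed because $u_*$ may be only H\"older continuous at the center.

A \emph{solution} has $\rho,\varphi,\chi$ continuous, $\N$ and $\|\rho_t\|_{1+\beta}$ locally bounded in time, and $\chi\in W^{2,1}_6$ on bounded time intervals if $\eps>0$. If $\eps=0$, then $\chi(0)$ is determined by $\rho(0)$.

\begin{theorem}\label{T2}
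Assume $(A_1)$--$(A_5)$. For each of the two models, $(0,\infty)$ is the disjoint union of two sets $\mathscr S$, $\mathscr U$ and a finite set, where
\[
(0,\gamma_*)\subset\mathscr U,\qquad(\gamma^*,\infty)\subset\mathscr S\qquad\text{for some }0<\gamma_*\le\gamma^*<\infty,
\]
and the following assertions hold.

{\rm(i)} Let $\gamma\in\mathscr S$. There are $\eps_0,\delta,\mu,C>0$ such that if $0\le\eps\le\eps_0$ and $\N(0)\le\delta$, then there is a unique global solution, and for some $x_\infty\in\mathbb R^3$,
\[
\N(t)+|x_0(t)-x_\infty|\le Ce^{-\mu t}\N(0)\qquad\text{for }t\ge0 .
\]

{\rm(ii)} Let $\gamma\in\mathscr U$. There are $\eps_0,\delta_*>0$ such that for each $0\le\eps\le\eps_0$ there are solutions with nonnegative densities and arbitrarily small $\N(0)$ for which, at some time, $\partial\Omega(t)$ has Hausdorff distance at least $\delta_*$ from every sphere.

{\rm(iii)} For radial initial data the conclusion of {\rm(i)} holds for every $\gamma>0$.
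\end{theorem}

\noindent\emph{Remark.} Part (i) answers the question of \cite{C14}, without the restrictions on the rates made there. Part (iii) gives the radial stability of \cite{C08,C13}, in different norms, and extends it to three species. The sets $\mathscr S$ and $\mathscr U$ are defined by the zeros of the functions $D_k$ in \eqref{Dk}. We do not decide whether $\gamma_*=\gamma^*$.
\medskip

Theorem \ref{T1} is proved in Section 2. In Section 3 we pass to a fixed domain and explain the plan of the proof. Section 4 treats the linearized problem and Section 5 contains the nonlinear estimates. Theorem \ref{T2} is proved in Section 6.

\section{The stationary solution}

Inequalities between vectors are meant componentwise. Let $U$ be the column of all densities, and write their equations as $U_t+\nabla\cdot(U\vec v)=\mathbb M(c)U$. Put $K_M=K_B-K_A+K_D\ge0$. Adding the equations gives $\nabla\cdot\vec v=g(c,u)$, where
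\[
g=K_Mp-K_D\quad\text{(two species)},\qquad g=K_Bp-K_R(1-\ell)\quad\text{(three species)}.
\]
Along cell paths $\dot U=\mathbb M(c)U-gU$, which we write as $\dot u=f(c,u)$. For $0\le c\le1$ this equation preserves the simplex of nonnegative densities with sum $1$.

Put $\theta=p/\ell$, and $z=\theta$ for two species, $z=(\theta,\ell)^T$ for three. Where $\ell>0$ we have $\dot z=\tilde f(c,z)$, with $\tilde f=f_1$ or $\tilde f=(f_1,\ell f_2)^T$ respectively, and
\begin{align*}
f_1&=K_P(1-\theta)-K_Q\theta+K_M\theta(1-\theta),\\
f_2&=(1-\ell)(K_B\theta+K_R)-K_A\theta-K_D(1-\theta).
\end{align*}
For $0<c\le1$ and $\theta,\ell\in[0,1]$, the assumptions give
\begin{equation}\label{signs}
\begin{gathered}
\partial_cf_1,\ \partial_cf_2,\ \partial_\theta f_2\ge0,\qquad \partial_\ell f_2<0,\qquad
\partial_\theta f_1<0\ \text{ wherever }f_1\le0,\\
g\text{ is nondecreasing in }z,\qquad g_c>0\ \text{ if }\theta\ell>0 .
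\end{gathered}
\end{equation}
The assertion on $\partial_\theta f_1$ holds because $f_1$ is concave in $\theta$ and positive at $\theta=0$. Let $g_1=K_B(1)$ and $e_1=(1,0,\dots)^T$. At $c=1$, $U=e_1$ we have $\tilde f=0$, and
\begin{equation}\label{bdry}
\tilde f_z+g_1=\operatorname{diag}\big(-K_P(1),-K_R\big),
\end{equation}
with the second entry absent for two species. The eigenvalues of $\mathbb M(1)$ are $g_1$ and the entries in \eqref{bdry}.

A radial stationary solution of radius $R$ consists of the solution $c$ of $\Delta c=F(c)$, $c(R)=1$, a continuous function $U$ on $[0,R]$ with values in the simplex, and a function $v$ with $(r^2v)'=r^2g$, $v(0)=v(R)=0$, such that $\dot u=f(c,u)$ along all solutions of $\dot r=v(r)$. By the maximum principle $c>0$, and $c'>0$ for $r>0$.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the shape of a stationary solution.} Let $(r_1,r_2)$ be a component of $\{v\ne0\}$, let $r(t)$ be a path in it, and put $r_-=r(-\infty)$. Since $\frac d{dt}\log(r^2|v|)=g$ and $r^2v\to0$, we have $g(r_-)\ge0$. Hence $\ell(r_-)>0$, and $z(r_-)$ is a zero of $\tilde f(c(r_-),\cdot)$. By \eqref{signs} the triangular matrix $\tilde f_z$ has negative diagonal there, and $\theta\ell>0$ along the path. The bounded function $\dot z$ solves
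\[
\ddot z=\tilde f_z\dot z+\tilde f_c\dot c,
\]
where $\tilde f_c$ and the off-diagonal entries of $\tilde f_z$ are nonnegative. Variation of constants from $t=-\infty$ shows that $\dot z$ has the sign of $\dot c$. So $z$ is nondecreasing in $r$, and $g$ is strictly increasing on $(r_1,r_2)$.

As $\int_{r_1}^{r_2}r^2g=0$, it follows that $g(r_1)<0<g(r_2)$. Thus $r_-=r_2$, and $v<0$ on the component. Hence $v\le0$ everywhere. An interior zero of $v$ is then a zero of $g$, so it is not an endpoint of a component. Also $v\not\equiv0$, since $g(R)$ is an eigenvalue of $\mathbb M(1)$. Therefore $v<0$ on $(0,R)$ and $U(R)=e_1$.

\emph{Step 2: existence.} Put $s=1-(r/R)^3$ and $C(s;R)=c(r)$. For $s>0$ this function is strictly decreasing in $R$, and it tends to $0$ as $R\to\infty$. With $\Phi=\dot s$ and $\mathbf x=\Phi U$, the stationary equations become
\[
\dot{\mathbf x}=\mathbb M(C(s;R))\mathbf x,\qquad \dot s=\textstyle\sum_i\mathbf x_i .
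\]
The only eigenvalue with positive real part at the equilibrium $(s,\mathbf x)=0$ is $g_1$. So the unstable manifold is a smooth curve $\mathbf x(s)$ with $\mathbf x'(0)=g_1e_1$, depending continuously on $R$. By Step 1 any stationary solution of radius $R$ lies on this curve.

Conversely, follow the curve on the maximal interval $(0,S)\subset(0,1)$ on which $\Phi=\sum\mathbf x_i>0$. Then $U=\mathbf x/\Phi$ is smooth on $[0,S)$, and $U(0)=e_1$. By \eqref{bdry} the equation for $U$ is contracting near $e_1$ for very negative times. Thus $U$ is the limit of the solutions that start from $e_1$ at times $t_0\to-\infty$, and it lies in the simplex. As in Step 1, $z$ is nonincreasing in $s$, and $\Phi'=g$ is strictly decreasing. Let $G$ bound $|g|$ on the simplex.

We obtain a stationary solution exactly when $S=1$ and $\Phi(1-)=0$. There are two other possibilities:
\begin{itemize}
\item[(a)] $S=1$ and $\Phi(1-)>0$; equivalently, $\Phi(s)>G(1-s)$ for some $s<S$.
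\item[(b)] $S<1$; equivalently, by concavity, $\Phi(s)+(1-s)\Phi'(s)<0$ for some $s<S$.
\end{itemize}
They define disjoint open sets of radii. For small $R$ the function $C$ is uniformly close to $1$, so $U$ stays near $e_1$ by \eqref{bdry}. Then $g>0$, and (a) holds.

The matrix $\mathbb M(0)$ is triangular with negative diagonal. So there are $c_1,C_1>0$ such that $\int_{t_0}^t\Phi\,d\tau\le C_1\Phi(t_0)$ if $C\le c_1$ on $[t_0,t]$. Choose $s_0>0$ with $s_0(1+C_1g_1)<1$, and then $R$ so large that $C(s_0;R)\le c_1$. Since $\Phi(s)\le g_1s$, we get $S\le s_0(1+C_1g_1)$, so (b) holds. By connectedness some $R$ gives a stationary solution.

\emph{Step 3: uniqueness.} Suppose that $R_1<R_2$ give stationary solutions $(C_i,z_i,\Phi_i)$. Let $e(s)$ be the sum of the positive parts of the components of $z_2-z_1$, and put $E(s)=\max_{[0,s]}e$. By \eqref{signs}, $\Phi_2-\Phi_1\le\mathrm{const}\cdot sE$. Moreover
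\[
\Phi_1(z_2-z_1)'=\tilde f(C_2,z_2)-\tilde f(C_1,z_1)+(\Phi_2-\Phi_1)(-z_2'),\qquad -z_2'\ge0 .
\]
The difference of the first two terms on the right is at most $A(s)(z_2-z_1)$, where $A$ is bounded and has nonnegative off-diagonal entries. By \eqref{bdry}, $A$ has negative column sums for small $s$. Since $\Phi_1/s$ is bounded below on each $(0,s_1]$ with $s_1<1$, we get $e'\le\mathrm{const}\cdot E$ there. Hence $z_2\le z_1$. But then $\Phi_2'<\Phi_1'$ on $(0,1)$, although both $\Phi_i$ vanish at $0$ and $1$.
\end{proof}

From now on $R_*=1$, and coefficients such as $f_u$ and $g_c$ are evaluated at $(c_*,u_*)$ unless arguments are shown. Put $g_*=g(c_*,u_*)$ and
\[
m(r)=v_*(r)/r=\int_0^1g_*(rs)s^2\,ds .
\]
The proof above shows that $u_*\in C[0,1]\cap C^\infty(0,1]$, that $g_*$ and $m$ are increasing, and that
\[
m(0)=v_*'(0)<0,\qquad m(1)=0,\qquad m'(1)=v_*'(1)=g_1 .
\]
All densities are positive on $(0,1)$, because $f_1(c,1)<0$ and $f_2(c,\theta,1)<0$ for $c,\theta<1$.

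Let $\T=1$ for two species and $\T(r)=\left(\begin{smallmatrix}1&-\theta_*\\0&1\end{smallmatrix}\right)$ for three. Define
\[
B=(\T f_u+v_*\T')\T^{-1},\qquad b=\T u_*',\qquad a=g_u\T^{-1}.
\]
Differentiating the stationary equations gives
\begin{equation}\label{diff}
(v_*b)'=Bb+\T f_c\,c_*',\qquad g_*'=ab+g_cc_*' .
\end{equation}

\begin{lemma}\label{L21}
{\rm(1)} $B$ is continuous on $[0,1]$ and has nonnegative off-diagonal entries. The vectors $a$, $b$, $\T f_c$ are nonnegative, $b$ is integrable, and $r|\T'|$ is bounded.

{\rm(2)} There are a positive row vector $\lv$ and $\nu_0>0$ such that $\lv B\le-3\nu_0\lv$ on $[0,1]$. Also $\lv(B(1)+g_1)<0$.

{\rm(3)} $|u_*'|+r|u_*''|\le Cr^{\beta-1}$ for all sufficiently small $\beta>0$.
\end{lemma}

\begin{proof}
For two species $B=\partial_\theta f_1$, $b=\theta_*'$ and $a=K_M$. For three species $\T\,du=(\ell\,d\theta,d\ell)^T$, so
\[
B=\begin{pmatrix}\partial_\theta f_1+f_2&0\\ \partial_\theta f_2&f_2+\ell\,\partial_\ell f_2\end{pmatrix},\qquad
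b=\binom{\ell_*\theta_*'}{\ell_*'},\qquad
\T f_c=\ell_*\binom{\partial_cf_1}{\partial_cf_2},
\]
and $a=(K_B,\,K_B\theta_*+K_R)$. Part (1) follows from \eqref{signs}, the monotonicity of $z_*$, and $v_*\theta_*'=f_1$.

We have $f_1,f_2\le0$ along the stationary solution, and $f_1=0$ at $r=0$. So the diagonal of $B$ is negative on $[0,1]$ unless $\ell_*=f_2=0$ at $r=0$. In that case $(\theta_*(0),1-\theta_*(0))^T$ is a positive eigenvector of the matrix in $(A_5)$ with eigenvalue $-K_R$, which is excluded. Since $B$ is triangular, (2) follows from this and \eqref{bdry}.

Along a path tending to $0$, the function $v_*b$ satisfies $\frac d{dt}(v_*b)=B\,v_*b+O(r^2)$. By (2) it decays exponentially, while $r(t)\ge r(0)e^{m(0)t}$. Thus $|v_*u_*'|\le Cr^\beta$ for small $\beta$. The bound for $u_*''$ follows from $(v_*u_*')'=f_uu_*'+f_cc_*'$.
\end{proof}

We fix $\beta\in(0,\frac12)$ so that (3) holds and $\beta|m(0)|\le\nu_0$. In particular $u_*,g_*\in X$.

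\section{Reduction of the problem}

We use the change of variables \eqref{frame}. It is the usual Hanzawa transformation (cf.\ \cite{ES}), except that its center moves with a cell. Put $\nabla_\rho=(D\Theta_\rho)^{-T}\nabla$ and $\Delta_\rho=\nabla_\rho\cdot\nabla_\rho$. Given $\rho$ and a function $h$ on $\B$, solve
\[
-\Delta_\rho\varpi=g_*+h\quad\text{in }\B,\qquad \varpi=\gamma\kappa(\rho)\quad\text{on }\Sp,
\]
and define
\begin{gather*}
\vec V=-\nabla_\rho\varpi,\qquad
\mathcal F(\rho,h)=\big(\vec V-\vec V(0)\big)\big|_\Sp\cdot\Big(\omega-\frac{\nabla_\omega\rho}{1+\rho}\Big),\\
\vec e=(D\Theta_\rho)^{-1}\big(\vec V(0)+\vartheta\mathcal F\omega\big),\qquad
\vec w=(D\Theta_\rho)^{-1}\vec V-\vec e .
\end{gather*}
Then $\vec w(0)=0$ and $\vec w\cdot\omega=0$ on $\Sp$. Writing again $u=u_*+\varphi$ and $c=c_*+\chi$ for the transformed functions, the problem becomes
\begin{align}
\rho_t&=\mathcal F(\rho,h),\qquad h=g(c,u)-g_*,\label{r1}\\
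u_t+\vec w\cdot\nabla u&=f(c,u),\label{r2}\\
\eps c_t&=\Delta_\rho c+\eps\vec e\cdot\nabla c-F(c),\qquad c|_\Sp=1 .\label{r3}
\end{align}
The center is recovered from $\dot x_0=\vec V(0)$.

Let $\alpha\in\{1-\beta,1+\beta\}$, and put $H_{1-\beta}=L^\infty(\B)$, $H_{1+\beta}=C^\beta(\overline\B)$. By Schauder theory \cite[Theorems 8.34 and 6.14]{GT}, the maps
\begin{equation}\label{smooth}
(\rho,h)\mapsto\vec V,\ \mathcal F,\ \vec e,\ \vec w\quad\text{are smooth from a neighborhood of $0$ in }C^{3+\alpha}(\Sp)\times H_\alpha\text{ to }C^\alpha .
\end{equation}
Their values at $0$ are $\vec v_*,0,0,\vec v_*$.

To compute their derivatives at $0$, put $\vec\xi=\vartheta\rho\omega$ and solve
\begin{equation}\label{psi}
-\Delta\psi=\bar h:=h-\vec\xi\cdot\nabla g_*\quad\text{in }\B,\qquad \psi=-\tfrac\gamma2(\Delta_\omega+2)\rho\quad\text{on }\Sp .
\end{equation}
Since $\vec v_*=0$ on $\Sp$, the derivatives in the direction $(\rho,h)$ are
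\begin{align*}
D\vec V&=-\nabla\psi+\vec\xi\cdot\nabla\vec v_*,\qquad
D\mathcal F=-\big(\nabla\psi-\nabla\psi(0)\big)\big|_\Sp\cdot\omega+g_1\rho,\\
D\vec w&=-\nabla\psi+\nabla\psi(0)+\vec\xi\cdot\nabla\vec v_*-\vec v_*\cdot\nabla\vec\xi-\vartheta(D\mathcal F)\omega .
\end{align*}
Let $\mathcal L$ multiply spherical harmonics of degree $k$ by $\frac12k(k-1)(k+2)$. Then
\begin{equation}\label{split}
\mathcal F=-\gamma\mathcal L\rho+\mathcal F_1(\rho,h)+\mathcal F_2(\rho,h),\qquad
\|\mathcal F_1\|_\alpha\le C(\|\rho\|_\alpha+\|h\|_{H_\alpha}),
\end{equation}
where $\mathcal F_1$ is linear and $\mathcal F_2$ vanishes to second order at $0$.

In terms of $\bar\varphi=\varphi-\vec\xi\cdot\nabla u_*$ and $\bar\chi=\chi-\vec\xi\cdot\nabla c_*$, the linearization of \eqref{r1}--\eqref{r3} for $\eps=0$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\Delta\bar\chi=F'(c_*)\bar\chi,\qquad\bar\chi|_\Sp=-c_*'(1)\rho,\\
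&\bar\varphi_t+v_*\bar\varphi_r=f_u\bar\varphi+f_c\bar\chi+u_*'\,\big(\nabla\psi-\nabla\psi(0)\big)\cdot\omega,\\
&\rho_t=-\big(\nabla\psi-\nabla\psi(0)\big)\big|_\Sp\cdot\omega+g_1\rho,
\end{aligned}\right.
\end{equation}
where $\psi$ solves \eqref{psi} with $\bar h=g_u\bar\varphi+g_c\bar\chi$. For two species this is the system of \cite{C14}, apart from the term $\nabla\psi(0)$ due to the moving center. Solutions of \eqref{lin} are taken locally bounded in time in $C^{4+\beta}\times X$ and locally Lipschitz in time in the supremum norm.

The plan is as follows. In Section 4 we reduce each spherical mode of \eqref{lin} to a scalar Volterra equation and obtain a Liouville theorem. The use of positive semigroups and Volterra equations for this model comes from \cite{CCF,C14}. The new point is Lemma \ref{L42}, which shows, for all admissible rates, that the kernel multiplying the surface tension is nonincreasing.

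The term $\vec w\cdot\nabla\varphi$ loses a derivative, so the nonlinear problem is not a direct perturbation of the linear one. In Section 5 we estimate $\N$ by a decaying term plus weaker norms. In Section 6 we remove the weaker norms by compactness and the Liouville theorem, in the spirit of Simon's proof of the Schauder estimates \cite{Si}.

\section{The linearized problem}

In this section constants are independent of $k$ and $\gamma$. Let $Y$ be a real spherical harmonic of degree $k$ with unit $L^2$ norm, and put
\[
\eta(t)=\int_\Sp\rho Y,\qquad\varphi_Y(r,t)=\T(r)\int_\Sp\bar\varphi(r\omega,t)Y,\qquad\Gamma=\Gamma_k=\tfrac\gamma2k(k-1)(k+2).
\]
The $Y$-coefficient of $\bar\chi$ is $-\sigma_k\eta$, where $\sigma_k$ is the bounded solution of
\[
\sigma''+\frac2r\sigma'-\frac{k(k+1)}{r^2}\sigma=F'(c_*)\sigma,\qquad\sigma(1)=c_*'(1).
\]
We have
\begin{equation}\label{sig}
0\le\sigma_k\le\sigma_1=c_*'\le\sigma_0\le r^{-2}c_*'\qquad(k\ge1).
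\end{equation}
All but the last inequality are immediate from the maximum principle. For the last, $y=r^{-2}c_*'$ tends to $\infty$ at $0$ and satisfies $y''+\frac2ry'-F'(c_*)y=-4r^{-2}(c_*'/r)'$. This is nonpositive, since $c_*'/r=\int_0^1F(c_*(rs))s^2ds$ is increasing.

Define
\[
\Xi(r)=\frac{(k+1)r^{-k-2}+kr^{k-1}}{2k+1},\qquad \mathcal Vy(r)=\int_r^1\Xi(r/s)y(s)\,ds .
\]
The $Y$-coefficient of $\bar h$ is $h_Y=a\varphi_Y-g_c\sigma_k\eta$. Solving \eqref{psi} by variation of constants, we find that the $Y$-coefficient of $-\psi_r$ is
\begin{equation}\label{W}
W=\Xi J-\mathcal Vh_Y-\Gamma\eta\,r^{k-1},\qquad J=\int_0^1s^{k+2}h_Y\,ds .
\end{equation}
The $Y$-coefficient $W_0$ of $-\nabla\psi(0)\cdot\omega$ is zero for $k\ne1$. For $k=1$ it is $W(0+)=\frac13\int_0^1(s^3-1)h_Y\,ds$.

Let $E_k$ be the vector-valued space $L^1((0,1),r^{k+2}dr)$, with norm $\|\cdot\|$. Put
\[
L\phi=-v_*\phi'+B\phi+b\,\mathcal V(a\phi),\qquad
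\mathcal Ey=\T f_c\,y+b\,\mathcal V(g_cy),\qquad
\langle\phi\rangle=\int_0^1r^{k+2}a\phi\,dr,
\]
where $D(L)=\{\phi\in E_k:v_*\phi'\in E_k\}$. The maps $\mathcal E$ and $\langle\cdot\rangle$ are positive. By \eqref{lin} and \eqref{W},
\[
\partial_t\varphi_Y=L\varphi_Y-\eta\,\mathcal E\sigma_k-b\,\Xi J+\Gamma\eta\,br^{k-1}+bW_0,\qquad
\dot\eta=J+(g_1-\Gamma)\eta-W_0 .
\]
We eliminate $J$ from the first equation by passing to $\zeta=\varphi_Y+b\,\Xi\eta$. This function is singular at $r=0$, but lies in $E_k$. We obtain
\begin{equation}\label{mode}
\zeta_t=L\zeta+(\mathcal S-\Gamma n)\eta-W_0n,\qquad
\dot\eta=\langle\zeta\rangle-(d_k+\Gamma)\eta-W_0,
\end{equation}
where
\begin{gather*}
n=b(\Xi-r^{k-1}),\qquad\mathcal S=g_1b\,\Xi-L(b\,\Xi)-\mathcal E\sigma_k,\\
d_k=\langle b\,\Xi\rangle+\int_0^1r^{k+2}g_c\sigma_k\,dr-g_1 .
\end{gather*}

\begin{lemma}\label{L41}
$L$ generates a positive $C_0$ semigroup on $E_k$, and $\|e^{tL}\|\le Ce^{-\nu t}$ for some $\nu>0$ independent of $k$.
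\end{lemma}

\begin{proof}
The flow of $v_*$ on $(0,1)$ is complete, so $-v_*\partial_r+B$ generates a positive semigroup, given by integration along characteristics. The remaining term of $L$ is positive. It is bounded, because $b\in L^1$ and
\begin{equation}\label{ker}
0\le r^{k+2}\Xi(r/s)\le s^{k+2}\qquad(r\le s).
\end{equation}
Let $\Lambda(r)=\exp\big(M\int_0^r(1+|b|)\big)$, so that $\int_0^s\Lambda\,\lv b\le C\Lambda(s)/M$. For $0\le\phi\in D(L)$, integration by parts, \eqref{ker} and $v_*\le0$ give
\[
\int_0^1\Lambda r^{k+2}\,\lv L\phi\,dr\le\int_0^1\Lambda r^{k+2}\,\lv\big(B+v_*'+Mv_*+C/M\big)\phi\,dr .
\]
There are no boundary terms, since $|v_*|\le Cr(1-r)$. By Lemma \ref{L21}(2) and $v_*'(0)<0$, we have $\lv(B+v_*')<0$ near both endpoints. Away from them $v_*$ has a negative upper bound. So for large $M$ the right side is at most $-\nu\int\Lambda r^{k+2}\lv\phi$. This proves the estimate for nonnegative data, and hence for all data.
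\end{proof}

We decrease $\nu$ so that $\nu<\min\{1,\nu_0,|m(0)|\}$.

\begin{lemma}\label{L42}
{\rm(1)} $\|n\|+|d_k|\le C$ and $\|\mathcal S\|\le C(k+1)$. If $k=0$, then $\mathcal S\ge0$.

{\rm(2)} If $k\ge1$, then $n\ge0$, $n\in D(L)$ and $Ln\le0$.

{\rm(3)} If $k=1$, then $Ln+\mathcal S=0$ and $\langle n\rangle=d_1$.

{\rm(4)} $d_k-\langle(-L)^{-1}\mathcal S\rangle$ is positive for $k=0$ and negative for $k\ge2$.
\end{lemma}

\begin{proof}
Let $j\ge-k-2$. By \eqref{diff}, $br^j\in D(L)$ and
\[
L(br^j)=b\big[v_*'r^j-jv_*r^{j-1}+\mathcal V(g_*'r^j)\big]-\mathcal E(c_*'r^j).
\]
Insert $v_*=rm$ and $g_*'=4m'+rm''$. The first two terms in the bracket add up to $r^{j+1}m'-(1-j)r^j\int_r^1m'$. An integration by parts gives
\[
\mathcal V(g_*'r^j)=g_1\Xi-r^{j+1}m'+\int_r^1m'(s)s^j\big[(3-j)\Xi(x)+x\Xi'(x)\big]_{x=r/s}\,ds .
\]
Therefore
\begin{equation}\label{key}
L(br^j)=g_1b\,\Xi-\mathcal E(c_*'r^j)-bG_j,\qquad G_j(r)=\int_r^1m'(s)s^jH_j(r/s)\,ds,
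\end{equation}
where $H_j(x)=(1-j)x^j-(3-j)\Xi(x)-x\Xi'(x)$. Put $\Upsilon(x)=x^{-k-2}-x^{k-1}$, which is nonnegative on $(0,1]$. Direct substitution yields
\begin{equation}\label{H}
H_{-k-2}=\frac{2k(k+2)}{2k+1}\Upsilon,\qquad H_{k-1}=\frac{2(k^2-1)}{2k+1}\Upsilon .
\end{equation}

By \eqref{key},
\[
\mathcal S=\mathcal E(c_*'\Xi-\sigma_k)+b\,\frac{(k+1)G_{-k-2}+kG_{k-1}}{2k+1}.
\]
Now (1) follows from \eqref{sig}, \eqref{ker}, \eqref{H} and $\int_0^1m'=|m(0)|$. Next, $n=\frac{k+1}{2k+1}b\Upsilon\ge0$ and
\[
Ln=-\frac{k+1}{2k+1}\big[\mathcal E(c_*'\Upsilon)+b\,(G_{-k-2}-G_{k-1})\big].
\]
Since $m'\ge0$ and $k(k+2)s^{-k-2}\ge(k^2-1)s^{k-1}$ for $s\le1$, we have $G_{-k-2}\ge G_{k-1}$. This proves (2).

Put $y_j=c_*'r^j-\sigma_k$ for $j=0,1$. By \eqref{key} and \eqref{diff},
\begin{align}
L\big(b(\Xi-r^j)\big)+\mathcal S&=\mathcal Ey_j+bG_j,\label{t1}\\
d_k-\langle b(\Xi-r^j)\rangle&=-(k+j+2)\int_0^1r^{k+j+1}g_*\,dr-\int_0^1r^{k+2}g_cy_j\,dr .\label{t2}
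\end{align}
The quantity in (4) is thus the right side of \eqref{t2} minus $\langle(-L)^{-1}(\mathcal Ey_j+bG_j)\rangle$. Recall that $g_*$ is increasing with $\int_0^1r^2g_*=0$, and that $(-L)^{-1}$ is positive.

For $k=1$, $j=0$, we have $y_0=H_0=0$, which gives (3). For $k=0$, $j=1$, we have $H_1=0$ and $y_1<0$ on $(0,1)$, which gives the first half of (4). For $k\ge2$, $j=0$, we have $y_0\ge0$, $\int_0^1r^{k+1}g_*>0$ and
\[
H_0(x)=1+\frac{(k^2-1)x^{-k-2}-k(k+2)x^{k-1}}{2k+1}\ge H_0(1)=0,
\]
which gives the second half.
\end{proof}

Put $P_k(t)=\langle e^{tL}\mathcal S\rangle$ and $Q_k(t)=\langle e^{tL}n\rangle$. With hats denoting Laplace transforms, define for $k\ne1$ and $\re\lambda>-\nu$
\begin{equation}\label{Dk}
D_k(\lambda)=\lambda+d_k-\widehat P_k(\lambda)+\Gamma_k\big(1+\widehat Q_k(\lambda)\big).
\end{equation}
For $k=1$ the relevant function is $D_1=1+\widehat Q_1$. Note that $d_k,P_k,Q_k$ do not depend on $\gamma$. We define
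\begin{align*}
\mathscr S&=\{\gamma>0:\text{ no $D_k$ with $k\ge2$ has a zero with }\re\lambda\ge0\},\\
\mathscr U&=\{\gamma>0:\text{ some $D_k$ with $k\ge2$ has a zero with }\re\lambda>0\}.
\end{align*}

\begin{lemma}\label{L43}
There are $\mu_1\in(0,\nu/2)$ and $C_*>0$ such that $D_k$ has no zero with $\re\lambda\ge-\mu_1$ if $k\le1$, or if $k\ge2$ and $\gamma k^2\ge C_*$. The sets $\mathscr S,\mathscr U$ have the properties stated in the first sentence of Theorem \ref{T2}. If $\gamma\in\mathscr S$, there is $\mu\in(0,\mu_1]$ such that no $D_k$ has a zero with $\re\lambda\ge-\mu$.
\end{lemma}

\begin{proof}
Since $P_0\ge0$ and $\Gamma_0=0$, Lemma \ref{L42}(4) gives $\re D_0(\lambda)\ge D_0(0)>0$ for $\re\lambda\ge0$. Also $D_0(\lambda)=\lambda+O(1)$ for $\re\lambda\ge-\nu/2$. This proves the claim for $k=0$.

For $k\ge1$ we have $Q_k'=\langle e^{tL}Ln\rangle\le0$. So all these $Q_k$ belong to the set $\mathscr Q$ of nonincreasing functions with $0\le Q(t)\le C_1e^{-\nu t}$, for a fixed $C_1$. For $Q\in\mathscr Q$,
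\[
\lambda\big(1+\widehat Q(\lambda)\big)=\lambda+\int_0^\infty(1-e^{-\lambda t})\,(-dQ(t)).
\]
If $\re\lambda\ge0$, the integral has nonnegative real part, and it vanishes when its real part does. Together with $\widehat Q(0)\ge0$, this shows that $1+\widehat Q\ne0$ for $\re\lambda\ge0$. The identity also gives $|\widehat Q|\le C/|\lambda|$ for $\re\lambda\ge-\nu/2$.

By Helly's theorem $\mathscr Q$ is compact in $L^1(e^{\nu t/2}dt)$. Hence, for small $\mu_1$, $|1+\widehat Q|$ has a positive lower bound on $\re\lambda\ge-\mu_1$, uniformly in $Q$. This settles $k=1$. It also implies that on this half-plane
\[
|\lambda/\Gamma+1+\widehat Q(\lambda)|\ge c_1>0\qquad\text{for all large }\Gamma .
\]
Indeed, for large $|\lambda|$ the real part is at least $\frac12$, and for bounded $\lambda$ the term $\lambda/\Gamma$ is small. For $k\ge2$ we have $\Gamma_k\ge\gamma k^3/2$. Thus Lemma \ref{L42}(1) gives $|D_k|\ge c_1\Gamma_k-Ck>0$ once $\gamma k^2$ is large. In particular $[C_*/4,\infty)\subset\mathscr S$, and we let $\gamma^*$ be the supremum of the complement of $\mathscr S$.

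By Lemma \ref{L42}(4), the numbers
\[
\gamma_k=\frac{2\,(\widehat P_k(0)-d_k)}{k(k-1)(k+2)\,(1+\widehat Q_k(0))},\qquad k\ge2,
\]
are positive. Since $D_k(0)=0$ for $\gamma=\gamma_k$, we have $\gamma_k<C_*k^{-2}$. Put $\gamma_*=\max_k\gamma_k$. If $\gamma<\gamma_k$, then $D_k(0)<0$ and $D_k(+\infty)=+\infty$. So $(0,\gamma_*)\subset\mathscr U$.

If $\gamma\notin\mathscr S\cup\mathscr U$, then $\gamma\ge\gamma_*$, and for some real $\tau$ and some $k$ with $2\le k\le(C_*/\gamma_*)^{1/2}$,
\[
\Gamma_k=\frac{\widehat P_k(i\tau)-d_k-i\tau}{1+\widehat Q_k(i\tau)} .
\]
The imaginary part of the right side is real analytic in $\tau$ and equals $-\tau+O(1)$, so it has finitely many zeros. Hence there are only finitely many such $\gamma$. The last assertion holds because only finitely many $D_k$ have zeros with $\re\lambda\ge-\mu_1$, and each has finitely many.
\end{proof}

\begin{lemma}\label{L44}
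Let $\mu>-\nu$, and let $(\rho,\bar\varphi)$ solve \eqref{lin} on $I=(-\infty,0]$ or $I=\mathbb R$, with $\|\rho\|_{4+\beta}+\|\bar\varphi\|_X\le Ce^{\mu t}$. Put $\Sigma=\{\re\lambda\ge\mu\}$ in the first case and $\Sigma=\{\re\lambda=\mu\}$ in the second. If $D_k$ has no zero in $\Sigma$, then the components of degree $k$ of $\rho$ and $\bar\varphi$ vanish. For $k\ge2$, that of $\bar\varphi$ vanishes whenever that of $\rho$ vanishes identically.
\end{lemma}

\begin{proof}
We use the theorems of Wiener and Paley--Wiener \cite[Chapter 2]{GLS}. Suppose that $e^{-\mu t}\mathsf k\in L^1(0,\infty)$ and $1+\widehat{\mathsf k}\ne0$ on $\Sigma$. Then $\delta+\mathsf k$ has a convolution inverse $\delta+\mathsf r$ with $e^{-\mu t}\mathsf r\in L^1(\mathbb R)$, and $\mathsf r=0$ for $t<0$ when $\Sigma$ is the half-plane. Consequently $y+\mathsf k*y=0$ and $y=O(e^{\mu t})$ on $I$ imply $y=0$. Here $\mathsf k*y(t)=\int_0^\infty\mathsf k(\tau)y(t-\tau)\,d\tau$.

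Let $k\ne1$. By \eqref{mode}, Lemma \ref{L41} and $\mu>-\nu$,
\[
\zeta(t)=\int_0^\infty e^{\tau L}(\mathcal S-\Gamma n)\,\eta(t-\tau)\,d\tau .
\]
This proves the last assertion, and it gives $\dot\eta+(d_k+\Gamma)\eta+(\Gamma Q_k-P_k)*\eta=0$. Convolving with $e^{-t}$ turns this into $\eta+\mathsf k*\eta=0$ with $1+\widehat{\mathsf k}=D_k/(\lambda+1)$. So $\eta=0$, and then $\zeta=0$.

Let $k=1$. Put $\zeta_1=\zeta-\eta n=\varphi_Y+b\eta$ and $y=\dot\eta+W_0$. By \eqref{mode} and Lemma \ref{L42}(3),
\[
\partial_t\zeta_1=L\zeta_1-yn,\qquad y=\langle\zeta_1\rangle .
\]
Hence $y+Q_1*y=0$, so $y=0$ and $\zeta_1=0$. Then $h_Y=-g_*'\eta$ by \eqref{diff}, and
\[
\dot\eta=-W_0=\frac\eta3\int_0^1(s^3-1)g_*'\,ds=m(0)\eta .
\]
Since $m(0)<\mu$, the bound as $t\to-\infty$ forces $\eta=0$.
\end{proof}

\section{Decay estimates of the solution of \eqref{r1}--\eqref{r3}}

From now on $\gamma>0$ is fixed. Constants may depend on $\gamma$, but not on $\eps\in[0,1]$.

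\begin{lemma}\label{L51}
Let $\alpha\in\{1-\beta,1+\beta\}$. The solution of $\rho_t+\gamma\mathcal L\rho+\rho=H$ satisfies
\[
\|\rho(t)\|_{3+\alpha}+\|\rho_t(t)\|_\alpha\le Ce^{-\nu(t-t_0)}\|\rho(t_0)\|_{3+\alpha}+C\sup_{t_0\le\tau\le t}e^{-\nu(t-\tau)}\|H(\tau)\|_\alpha .
\]
\end{lemma}

\begin{proof}
This is the usual maximal regularity estimate in H\"older spaces. Let $\Pi_j$ be a smooth dyadic decomposition with respect to the degree of spherical harmonics. For noninteger $s>0$, the norm $\|\rho\|_s$ is equivalent to $\sup_j2^{js}\|\Pi_j\rho\|_\infty$. A multiplier supported in $k\sim2^j$ is bounded on $L^\infty$ by finitely many of its rescaled derivatives; see \cite{DX} for these facts. Thus, on the range of $\Pi_j$ with $j$ large, $\mathcal L$ has norm at most $C8^j$ and $e^{-t\gamma\mathcal L}$ has norm at most $Ce^{-c_18^jt}$. On the remaining finite-dimensional space $e^{-t\gamma\mathcal L}$ is bounded. Since $\nu<1$, Duhamel's formula for each $\Pi_j\rho$ gives the estimate.
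\end{proof}

\begin{lemma}\label{L52}
There is $\delta_1>0$ with the following property. Let $\vec w$ be continuous in $t$ with values in $C^1(\overline\B)$, vanish at $0$ and be tangent to $\Sp$. Let $u=u_*+\varphi$ solve \eqref{r2}, and assume $\|\vec w-\vec v_*\|_1+\|\chi\|_1+\|\varphi\|_\infty\le\delta_1$ on $[t_0,t]$. Then
\[
\|\varphi(t)\|_X\le Ce^{-\nu(t-t_0)}\|\varphi(t_0)\|_X+C\int_{t_0}^te^{-\nu(t-\tau)}\big(\|\chi\|_1+\|\vec w-\vec v_*\|_1\big)\,d\tau .
\]
\end{lemma}

\begin{proof}
Dots denote derivatives along a path of $\vec w$ in $\overline\B\setminus\{0\}$. Since $\vec w(0)=0$, we have $|\vec w-\vec v_*|\le r\|\vec w-\vec v_*\|_1$. Suppose that $\dot\xi=A\xi$ with $A=f_u+O(\delta_1)$. As $r|\T'|$ is bounded, $\T\xi$ solves a system with matrix $B+O(\delta_1)$. By Lemma \ref{L21}(2), $\lv|\T\xi|$ decays at rate $3\nu_0-C\delta_1$, where absolute values are taken componentwise.

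The equation for $\varphi$ is
\[
\dot\varphi=f(c,u)-f(c_*,u_*)-(\vec w-\vec v_*)\cdot\nabla u_* .
\]
By Lemma \ref{L21}(3) it has the form $\dot\varphi=A\varphi+O(\|\chi\|_1+\|\vec w-\vec v_*\|_1)$. This gives the estimate for $\|\varphi\|_\infty$, even with the rate $2\nu_0$.

Differentiating in $y$, we find that $G=r^{1-\beta}\nabla\varphi$ satisfies, along almost every path,
\begin{gather*}
\dot G=f_u(c,u)G-G\mathsf W+O\big(\|\varphi\|_\infty+\|\chi\|_1+\|\vec w-\vec v_*\|_1\big),\\
\mathsf W=D\vec w-(1-\beta)r^{-2}(y\cdot\vec w)I .
\end{gather*}
Here we used both bounds of Lemma \ref{L21}(3). Now $D\vec v_*=mI+rm'\,\omega\otimes\omega\ge mI$. So the symmetric part of $\mathsf W$ is at least $-\beta|m(0)|-C\delta_1\ge-\nu_0-C\delta_1$. The homogeneous equation for $G$ is solved by multiplying on the left by the fundamental matrix of $f_u(c,u)$ and on the right by that of $-\mathsf W$. Its solutions therefore decay at rate $2\nu_0-C\delta_1\ge\nu_0$. Variation of constants completes the proof.
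\end{proof}

\begin{lemma}\label{L53}
Let $F_0=\inf F'>0$. If $\|\rho\|_{4+\beta}+\|\rho_t\|_{1+\beta}+\|\vec e\|_\infty$ is small on $[t_0,t]$, then the solution $c=c_*+\chi$ of \eqref{r3} satisfies
\[
\|\chi(t)\|_Z\le Ce^{-F_0(t-t_0)/\eps}\|\chi(t_0)\|_Z+C\sup_{[t_0,t]}\big(\|\rho\|_2+\eps\|\vec e\|_\infty\big).
\]
For $\eps=0$ the first term is absent.
\end{lemma}

\begin{proof}
We have $\chi|_\Sp=0$ and
\[
\eps\chi_t=\Delta_\rho\chi+\eps\vec e\cdot\nabla\chi-\bar F\chi+\mathcal R,\qquad
\mathcal R=(\Delta_\rho-\Delta)c_*+\eps\vec e\cdot\nabla c_*,
\]
where $F_0\le\bar F\le C$ and $|\mathcal R|\le C(\|\rho\|_2+\eps\|\vec e\|_\infty)$. The maximum principle gives the estimate for $\|\chi(t)\|_\infty$. For $\eps=0$ we conclude by the elliptic $W^{2,6}$ estimate.

For $\eps>0$, use the time variable $t/\eps$. The coefficients are then uniformly bounded and the leading ones are uniformly Lipschitz. Apply the $W^{2,1}_6$ estimate \cite[Chapter IV, \S\S9--10]{LSU} on the last unit interval of rescaled time, localized away from its initial time. If $t-t_0<\eps$, apply instead the estimate with initial data. Since $Z$ is the trace space of $W^{2,1}_6$ with zero boundary values, the lemma follows.
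\end{proof}

\begin{lemma}\label{L54}
There are $T_0,\delta_2,\eps_1>0$ and $C_0\ge1$ such that for $0\le\eps\le\eps_1$ and $\N(0)\le\delta_2$ the system \eqref{r1}--\eqref{r3} has a unique solution on $[0,T_0]$, and $\N(t)\le C_0\N(0)$ there.
\end{lemma}

\begin{proof}
Put $N_0=\N(0)$. Let $\mathscr B$ be the set of continuous functions $h$ on $\overline\B\times[0,T]$ with $\|h(t)\|_X\le AN_0$. It is complete in the supremum metric. We choose $A\ge1$ first, then $T$ and $\eps_1$, and finally $\delta_2$. The constants $C$ below are independent of these choices.

Given $h\in\mathscr B$, write $\rho_t=\mathcal F(\rho,h)$ as
\begin{equation}\label{rho}
\rho_t+\gamma\mathcal L\rho+\rho=\rho+\mathcal F_1(\rho,h)+\mathcal F_2(\rho,h).
\end{equation}
By \eqref{split}, the linear terms on the right involve $\rho$ only through $\|\rho(t)\|_\alpha\le\|\rho(0)\|_\alpha+T\sup\|\rho_t\|_\alpha$. For small $T$, Lemma \ref{L51} with $\alpha=1+\beta$ and the contraction principle give a solution with
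\[
\|\rho\|_{4+\beta}+\|\rho_t\|_{1+\beta}+\|\vec e\|_{1+\beta}+\|\vec w-\vec v_*\|_{1+\beta}\le CAN_0 .
\]
By interpolation, $\|\rho\|_2\le C(1+AT^{1/2})N_0$. Also $\vec w$ is continuous in $t$ with values in $C^1$, by \eqref{smooth} and interpolation.

Next solve \eqref{r3}, which is possible since $F$ is Lipschitz and increasing. Then solve \eqref{r2} along characteristics. Lemmas \ref{L53} and \ref{L52}, with a continuity argument for $\|\varphi\|_\infty$, show that $\tilde h=g(c,u)-g_*$ satisfies
\[
\|\chi\|_Z+\|\varphi\|_X+\|\tilde h\|_X\le C\big(1+A(T^{1/2}+\eps)\big)N_0 .
\]
So $h\mapsto\tilde h$ maps $\mathscr B$ into itself if $A=2C$ and $T,\eps$ are small.

Let $h_1,h_2\in\mathscr B$ and $\varrho=\sup|h_1-h_2|$. Lemma \ref{L51} and \eqref{smooth}, now with $\alpha=1-\beta$, give
\[
\|\rho_1-\rho_2\|_{4-\beta}+\|\partial_t(\rho_1-\rho_2)\|_{1-\beta}+\|\vec w_1-\vec w_2\|_{1-\beta}+|\dot x_{0,1}-\dot x_{0,2}|\le C\varrho .
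\]
Thus the two changes of variables \eqref{frame} differ by at most $CT\varrho$.

In the original coordinates, extend $c_i$ by $1$ outside $\Omega_i(t)$. These functions are uniformly Lipschitz in $x$, so they differ by at most $CT\varrho$ outside $\Omega_1(t)\cap\Omega_2(t)$. By the maximum principle for \eqref{m1}, the same holds inside. Hence $|\chi_1-\chi_2|\le CT\varrho$. Finally, $\vec w_1(0)=\vec w_2(0)=0$ gives
\[
|(\vec w_1-\vec w_2)\cdot\nabla u_2|\le C\varrho\,r^{1-\beta}|\nabla u_2|\le C\varrho .
\]
Integrating along the paths of $\vec w_1$ yields $|u_1-u_2|\le CT\varrho$. So the map is a contraction for small $T$.

This difference estimate uses smallness only of $\|\rho\|_{4-\beta}+\|h\|_\infty$, which is continuous in time for every solution. It therefore also proves uniqueness.
\end{proof}

\section{The proof of Theorem \ref{T2}}

\begin{lemma}\label{L61}
Let $\mu>-\nu$, $\eps_n\to0$ and $0<\delta_n\to0$. Let $I$ be $(-\infty,0]$, $[0,\infty)$ or $\mathbb R$. Consider solutions $(\rho_n,\varphi_n,\chi_n)$ with $\eps=\eps_n$, defined on intervals $I_n$ that eventually contain each compact subset of $I$, and assume $\N_n(t)\le C\delta_ne^{\mu t}$ on $I_n$.

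Then a subsequence of $(\rho_n,\varphi_n)/\delta_n$ converges in $C^4(\Sp)\times C(\overline\B)$, locally uniformly in $t$. The limit gives a solution of \eqref{lin} on $I$ that is $O(e^{\mu t})$ in $C^{4+\beta}\times X$. If $I\supset(-\infty,0]$ and the limit is zero, then $\N_n(0)=o(\delta_n)$ along the subsequence.
\end{lemma}

\begin{proof}
All estimates below are uniform on compact time intervals. By \eqref{smooth}, $\partial_t\rho_n$, $\vec e_n$ and $\vec w_n-\vec v_*$ are $O(\delta_n)$ in $C^{1+\beta}$. Since $|\vec w_n|\le Cr$, also $\partial_t\varphi_n=O(\delta_n)$ in $L^\infty$. The convergence follows from the Arzel\`a--Ascoli theorem. We may assume that $\chi_n/\delta_n$ and its gradient converge weak-$*$ in $L^\infty$, locally in time.

The nonlinear remainders in \eqref{r1} and \eqref{r2} are $O(\delta_n^2)$ in $L^\infty$. This includes $(\vec w_n-\vec v_*)\cdot\nabla\varphi_n$, since $\vec w_n(0)=0$. In \eqref{r3} the remainder is $O(\delta_n^2+\eps_n\delta_n)$ in $W^{-1,\infty}$, and $\eps_n\partial_t\chi_n/\delta_n\to0$ in distributions. The linear terms pass to the limit after integration against test functions of time. So the limit solves \eqref{lin}.

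Suppose now that the limit is zero. We improve the convergence one unknown at a time. Lemma \ref{L53}, started one unit of time earlier, gives $\|\chi_n\|_Z=o(\delta_n)$. Then $\|\rho_n\|_{4-\beta}+\|h_n\|_\infty=o(\delta_n)$. By \eqref{smooth}, $\vec w_n-\vec v_*$ is $o(\delta_n)$ in $C^{1-\beta}$, and by interpolation also in $C^1$.

Apply Lemma \ref{L52} with $t_0=-T$. For any compact $I'\subset(-\infty,0]$ and all large $T$,
\[
\limsup_{n\to\infty}\ \sup_{t\in I'}\|\varphi_n(t)\|_X/\delta_n\le C(I')e^{-(\nu+\mu)T}.
\]
Letting $T\to\infty$ gives $\|\varphi_n\|_X=o(\delta_n)$. The right side of \eqref{rho} is now $o(\delta_n)$ in $C^{1+\beta}$. Lemma \ref{L51} with $t_0=-T$ gives $\limsup\|\rho_n(0)\|_{4+\beta}/\delta_n\le Ce^{-(\nu+\mu)T}$, and we let $T\to\infty$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions about $\mathscr S$ and $\mathscr U$ are in Lemma \ref{L43}.

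\emph{Proof of {\rm(i)}.} Let $\mu$ be as in the last assertion of Lemma \ref{L43}. Suppose that there are no $\eps_0,\delta,C$ for which all solutions with $\N(0)\le\delta$ are global and satisfy $\N(t)\le Ce^{-\mu t}\N(0)$. By Lemma \ref{L54}, for each large $n$ there is then a solution with $\eps_n\le1/n$ and $0<\N_n(0)\le n^{-2}$, and a first multiple $t_n$ of $T_0$ at which
\[
e^{\mu t_n}\N_n(t_n)>n\,\N_n(0).
\]
Indeed, until this happens $\N_n\le1/n$ at the multiples of $T_0$, so the solution can be continued. Since $\N_n(jT_0)\le C_0^j\N_n(0)$, we have $t_n\to\infty$.

Put $\delta_n=\N_n(t_n)\le C_0/n$. By the choice of $t_n$,
\[
\N_n(t_n+t)\le C\delta_ne^{-\mu t}\qquad(-t_n\le t\le0).
\]
Shift time by $t_n$ and apply Lemma \ref{L61} with exponent $-\mu$. The limit solves \eqref{lin} on $(-\infty,0]$, and it vanishes by Lemma \ref{L44}. So $\N_n(t_n)=o(\delta_n)$, a contradiction. This proves the decay of $\N$. The convergence of $x_0$ follows from $|\dot x_0|=|\vec V(0)|\le C\N$.

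\emph{Proof of {\rm(iii)}.} By uniqueness, radial data give radial solutions. The limit in the preceding argument then has only a component of degree $0$. Since $D_0$ has no zero with $\re\lambda\ge-\mu_1$, the argument applies for every $\gamma$.

\emph{Proof of {\rm(ii)}.} Let $D_k(\lambda_0)=0$, with $k\ge2$ and $\re\lambda_0>0$. The zeros of all the $D_j$ form a countable set. Choose $\mu\in(0,\re\lambda_0)$ so that none of them has real part $\mu$.

The functional $\langle(\lambda_0-L)^{-1}\cdot\rangle$ on $E_k$ is not zero. So it is nonzero at some real vector function $\zeta_0\in C_c^\infty(0,1)$. Let $Y$ have degree $k$, and take the data
\[
\rho(0)=0,\qquad\chi(0)=0,\qquad\varphi(0)=\tau\,\T^{-1}\zeta_0(r)Y(\omega).
\]
For small $\tau>0$ the densities are nonnegative, since the stationary ones are positive on $(0,1)$. They remain so, because $0\le c\le1$ by the maximum principle.

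If (ii) fails, there are $\eps_n\le1/n$ and $0<\tau_n\le n^{-2}$ such that the boundary of the corresponding solution is, at each time, within Hausdorff distance $n^{-2}$ of some sphere. After passing to a subsequence, one of the following two cases occurs.

\emph{Case 1: $\N_n$ exceeds $1/n$ at some multiple of $T_0$.} Let $t_n$ be the first such multiple. Then $t_n\to\infty$, and $\N_n\le C_0/n$ on $[0,t_n]$. Shift time by $t_n$, and apply Lemma \ref{L61} with $\delta_n=1/n$ and exponent $0$. The approximating spheres have centers $x_0(t)+x_n$ and radii $R_n$, with $|x_n|+|R_n-1|=O(1/n)$. Hence
\[
\rho_n=R_n-1+x_n\cdot\omega+O(n^{-2}).
\]
So the limit $\rho$ has no components of degree at least $2$. By Lemmas \ref{L43} and \ref{L44} the whole limit vanishes. Then $\N_n(t_n)=o(1/n)$, a contradiction.

\emph{Case 2: the solutions are global and $\N_n\le C_0/n$.} Put $M_n=\sup_{t\ge0}e^{-\mu t}\N_n(t)$. Suppose that $M_n/\tau_n$ is bounded along a subsequence. Lemma \ref{L61} with $\delta_n=\tau_n$ gives a solution of \eqref{lin} on $[0,\infty)$ that is $O(e^{\mu t})$, with $\eta(0)=0$ and $\zeta(0)=\zeta_0$. Taking Laplace transforms in \eqref{mode}, we get
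\[
D_k(\lambda)\,\widehat\eta(\lambda)=\langle(\lambda-L)^{-1}\zeta_0\rangle\qquad(\re\lambda>\mu).
\]
This is false at $\lambda=\lambda_0$. Hence $M_n/\tau_n\to\infty$.

Choose $t_n$ with $e^{-\mu t_n}\N_n(t_n)\ge M_n/2$. Then $t_n\to\infty$ by Lemma \ref{L54}. With $\delta_n=\N_n(t_n)\to0$, we have $\N_n(t_n+t)\le2\delta_ne^{\mu t}$ for $t\ge-t_n$. After a shift of time, Lemma \ref{L61} gives a solution of \eqref{lin} on $\mathbb R$ that is $O(e^{\mu t})$. It vanishes by Lemma \ref{L44} and the choice of $\mu$. So $\N_n(t_n)=o(\delta_n)$, which is again a contradiction. This proves (ii).
\end{proof}

\end{document}
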